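\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Gs}{\Gamma_{\rm sc}}
\newcommand{\Gp}{\Gamma_{\rm pair}}
\newcommand{\PV}{{\rm PV}\!\!\int}
\newcommand{\re}{{\rm Re}\,}

\title{Fluctuations of spacetime and the equivalence principle: a sum rule for atomic interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fluctuating space--time metric can make quantum particles of different mass fall differently. For holographic noise the E\"otv\"os factor has been estimated at $10^{-12}$, using an averaging length assigned to each particle by hand. We derive the effect from the wave equation, to second order in general stationary noise. (i) The anomalous mass of a scalar particle is a gauge--invariant quadratic functional of the fluctuating Ricci tensor. (ii) A sum rule in the particle mass determines it from the rates of scattering and pair creation caused by the same noise. (iii) For length fluctuations $\delta l/l\propto l^{-\beta}$ with $0<\beta<1$, it equals $\frac12\cot\pi\beta$ times the difference of these rates. A sharp inequality holds if $\beta$ varies with scale. (iv) For isotropic holographic and random--walk noise it is bounded by the heating of matter. From the heat flow of the Earth we estimate that these scenarios contribute at most about $10^{-24}$ to the E\"otv\"os factor measured by an atom interferometer, whatever their amplitude.
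\end{abstract}

\section{Introduction}

In the absence of a theory of quantum gravity, its possible effects at low energy are often modelled by a random metric. One then asks what this noise does to a matter wave. Three effects have been proposed: (i) an apparent violation of the weak equivalence principle (WEP), (ii) an enhanced spreading of wave packets, and (iii) decoherence.

Camacho \cite{Camacho} found that nonconformal fluctuations modify the inertial mass. G\"okl\"u and L\"ammerzahl \cite{GL08,GL09} generalized this and made the modification depend on the species, by averaging the Schr\"odinger equation over the Compton length. They obtained E\"otv\"os factors of $10^{-12}$ for holographic noise and $10^{-9}$ for random--walk noise. Atom interferometers have since reached the level of $10^{-12}$ \cite{Asenbaum}. The averaging length, however, is an input of that calculation, and the averaged metric components depend on the coordinates. We know of no later derivation which removes these two features.

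Spreading and decoherence were treated separately in \cite{Spread,BGL}, and a more general nonrelativistic master equation is analyzed in \cite{Asprea}. Anastopoulos and Hu \cite{AH} stressed that such models must distinguish physical noise from random changes of coordinates. For optical interferometers, gauge--invariant noise spectra are given in \cite{Carney,Freidel}. Arteaga, Parentani and Verdaguer \cite{APV} computed the self--energy of a scalar particle in a thermal bath of gravitons. Parentani \cite{Parentani} and Liberati and Maccione \cite{LM} argued from the Kramers--Kronig relations that Planck--scale dispersion should come with dissipation.

In this paper we compute the violation of the WEP without an averaging length and without assuming a field equation for the noise. The main result is that the three effects are not independent. The first is fixed by the same transition rates which govern the other two, together with the rate of pair creation. This turns limits on heating into limits on the E\"otv\"os factor.

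The paper is organized as follows. Section \ref{NOISE} specifies the noise. In section \ref{DYN} we derive the effective mass shell, and in section \ref{WEP} the E\"otv\"os factor. Section \ref{SUM} contains the sum rule and its application to holographic noise. In section \ref{HEAT} we bound the effect by the heating rate, and section \ref{EXP} gives numerical estimates. We set $\hbar=c=1$, use the signature $(-+++)$, and write $T(p,q)=T_{\mu\nu}p^\mu q^\nu$.

\section{Models of metric noise}\label{NOISE}

\subsection{Stationary fluctuations}

Let $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$, where $h_{\mu\nu}$ is a weak, real, stationary random field with zero mean. We work to second order in $h$ throughout, so only the covariance matters. Diagonalizing its spectral measure gives
\begin{equation}
\langle h_{\mu\nu}(x)h_{\rho\sigma}(x')\rangle=\int dS\; e_{\mu\nu}e^*_{\rho\sigma}\,e^{ik\cdot(x-x')} .
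\end{equation}
Here $S$ is a positive measure on modes $(k,e)$ with $k\neq0$, invariant under $(k,e)\to(-k,e^*)$. The wave vector may be timelike, null or spacelike. We assume an ultraviolet cutoff and that the integrals over $S$ written below exist. Their inverse powers of $k^2$ are harmless, for example, if the modes off the light cone stay outside a conical neighbourhood of it.

With $b_\mu=e_{\mu\nu}k^\nu-\frac12k_\mu e^\nu{}_\nu$, the linearized curvature of a mode is
\begin{equation}
2R_{\mu\nu}=k^2e_{\mu\nu}-k_\mu b_\nu-k_\nu b_\mu,\qquad R=k^2e^\nu{}_\nu-e(k,k). \label{ricci}
\end{equation}
It is invariant under the gauge transformation $e_{\mu\nu}\to e_{\mu\nu}+k_\mu\zeta_\nu+k_\nu\zeta_\mu$.

In a weak static gravitational field we assume that the noise has the same statistics in every local static frame.

\subsection{Holographic noise and other noise scenarios}

The usual scenarios are defined by $\delta l/l\approx(l_{\rm P}/l)^\beta$, where $l_{\rm P}$ is the Planck length. Holographic noise has $\beta=2/3$ and random--walk noise has $\beta=1/2$ \cite{Ng}. This says nothing about polarizations or phase velocities, and we leave both arbitrary.

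We take a superposition of components $a$, each with a fixed polarization $e_a$ and wave vectors $k=\lambda n_a$, $\lambda>0$:
\begin{equation}
dS=d\Omega(a)\,\rho_a(\lambda)\,\chi(\lambda/\Lambda)\,\frac{d\lambda}{\lambda},\qquad
2\beta_1\le\frac{d\ln\rho_a}{d\ln\lambda}\le2\beta_2 . \label{broad}
\end{equation}
Here $\Omega$ is a positive measure and $0<\beta_1\le\beta_2<1$. The cutoff function $\chi$ is smooth and nonincreasing, equal to 1 on $[0,1]$ and to 0 beyond 2. We call such noise \emph{broadband}.

Since $\rho_a$ is a variance per logarithmic interval, the scenario $\beta$ corresponds to $\rho_a\propto(l_{\rm P}\lambda)^{2\beta}$. (In the estimates of \cite{GL08,GL09} the variance itself is given the exponent $\beta$.) The limit $\Lambda\to\infty$ taken below describes the regime $m\ll\Lambda\ll1/l_{\rm P}$.

\section{Modified quantum dynamics}\label{DYN}

\subsection{The equation for the mean field}

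As in \cite{GL09}, the particle is described by a scalar field with mass $m$ and curvature coupling $\xi$. We expand its wave operator in powers of $h$,
\begin{equation}
-\partial_\mu\sqrt g\,g^{\mu\nu}\partial_\nu+\sqrt g\,(m^2+\xi R)=L_0+V_1+V_2+\dots
\end{equation}
The coherent part $\langle\phi\rangle$ of the wave obeys the standard second--order equation \cite{Keller}
\begin{equation}
\left(L_0+\langle V_2\rangle-\langle V_1L_0^{-1}V_1\rangle\right)\langle\phi\rangle=0,
\end{equation}
with the retarded inverse of $L_0$. In the second--order terms we may set $p^2=-m^2$. The matrix element of $V_1$ from $p$ to $p+k$ is then
\begin{equation}
V=-e(p,p+k)+\tfrac12e^\nu{}_\nu\,p\cdot k+\xi R=-(A+B),
\end{equation}
where $A=e(p,p)-\xi R$ and $B=b\cdot p$. We abbreviate $s=k^2$ and $t=2p\cdot k$, so that $(p+k)^2+m^2=s+t$. Using the symmetry of $S$, the real part of the dispersion relation becomes
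\begin{equation}
p^2+m^2+\langle V_2\rangle+\PV dS\,J=0,\qquad
J=-\frac12\left(\frac{|A+B|^2}{s+t}+\frac{|A-B|^2}{s-t}\right),
\end{equation}
with
\begin{equation}
\langle V_2\rangle=\left(\langle\sqrt g\,g^{\mu\nu}\rangle_2-\eta^{\mu\nu}\langle\sqrt g\rangle_2\right)p_\mu p_\nu+\xi\langle\sqrt g\,R\rangle_2 .
\end{equation}
The subscript 2 denotes the terms of second order. The term $\langle V_2\rangle$ is of the kind retained by averaging the wave equation. The integral over $J$ is of the same order.

\subsection{The effective mass shell}

For $s\ne0$ we combine the two fractions and complete the square:
\begin{equation}
J=\frac{s(|A|^2+|B|^2)-2t\,\re A^*B}{t^2-s^2}=\frac{|sA-tB|^2}{s(t^2-s^2)}-\frac{|B|^2}{s}. \label{square}
\end{equation}
By (\ref{ricci}) we have $sA-tB=2R(p,p)-s\xi R$. Introducing the gauge--invariant tensor
\begin{equation}
W_{\mu\nu}=R_{\mu\nu}-2\xi R\,\frac{k_\mu k_\nu}{k^2},
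\end{equation}
we can write this as
\begin{equation}
sA-tB=2W(p,p)+\xi R\,\frac{t^2-s^2}{s}. \label{key}
\end{equation}
Inserting (\ref{key}) into (\ref{square}) gives
\begin{equation}
J=\frac{4|W(p,p)|^2}{s(t^2-s^2)}
+\left[\frac{4\xi\,\re R^*W(p,p)}{s^2}+\frac{\xi^2|R|^2t^2}{s^3}-\frac{|B|^2}{s}\right]-\frac{\xi^2|R|^2}{s}. \label{Joff}
\end{equation}
The bracket is a quadratic form in $p$, and the last term does not depend on $p$. For null modes the first expression in (\ref{square}) gives instead
\begin{equation}
J=-\frac{\re e(p,p)^*B}{p\cdot k}+\xi\,\frac{\re R^*B}{p\cdot k}. \label{Jon}
\end{equation}
The first term is homogeneous of degree two in $p$. We assume from now on that $\xi R=0$ for null modes, so that the second term is absent. This holds for all noise if $\xi=0$, and for gravitational or conformal waves with any $\xi$.

The terms which do not depend on $p$ renormalize $m^2$, and $m$ will denote the renormalized mass. We collect in a function $K(p)$ the quadratic part of $\langle V_2\rangle$, the integral of the bracket in (\ref{Joff}), and the integral of (\ref{Jon}). Then $K$ is homogeneous of degree two in $p$ and does not contain $m$. With $p=mu$ and $u^2=-1$, the mass shell reads
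\begin{equation}
p^2+K(p)+m^2+2m\,\delta m=0, \label{shell}
\end{equation}
where
\begin{equation}
\boxed{\;\delta m(m,u)=2m^3\;{\rm PV}\!\!\int_{k^2\neq0}dS\,\frac{|W(u,u)|^2}{k^2\left[4m^2(u\cdot k)^2-(k^2)^2\right]}\;} \label{dm}
\end{equation}
We call $\delta m$ the anomalous mass. It is gauge invariant. The Compton length enters through the denominator, and no averaging scale has been introduced.

\section{An apparent violation of WEP}\label{WEP}

\subsection{The E\"otv\"os factor}

Without $\delta m$, equation (\ref{shell}) is invariant under a common rescaling of $p$ and $m$. Its rays in a slowly varying background therefore do not depend on $m$. Thus $K$ changes the geometry in the same way for all particles with the same $\xi$. For such particles any violation of the WEP comes from $\delta m$.

Particles with different $\xi$ differ in addition by the quadratic form displayed in (\ref{Joff}). For broadband noise that contribution is dominated by the cutoff, like the effects discussed in \cite{Collins}. It is not the mass--dependent effect of \cite{GL08,GL09}, and we compare particles with equal $\xi$ only.

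Let $E(\mathbf p)$ be the solution of (\ref{shell}). In a Newtonian potential $U$ the ray Hamiltonian is $(1-U)E(\mathbf p)$. For a particle at rest in isotropic noise, Hamilton's equations give the acceleration $E(0)E''(0)\nabla U$. This is the relation between velocity--dependent energy and free fall known from Haugan's work \cite{Haugan}. Since $EE''=\frac12(E^2)''$ at $\mathbf p=0$, we obtain
\begin{equation}
\frac{m_{\rm g}}{m_{\rm i}}=1+K_2+\alpha(m),\qquad
\alpha(m)=\frac1m\frac{\partial^2\delta m}{\partial v^2}\bigg|_{v=0}, \label{alpha}
\end{equation}
whenever the derivative exists. The constant $K_2$ does not depend on $m$. The E\"otv\"os factor is $\eta=\alpha(m_1)-\alpha(m_2)$.

An interferometer measures $\delta m$ without any differentiation. The anomalous mass adds $-\int\delta m\,d\tau$ to the action. To leading order it therefore gives the phase \cite{Storey}
\begin{equation}
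\delta\Phi=-\int_{\rm arm\,1}\delta m\,d\tau+\int_{\rm arm\,2}\delta m\,d\tau , \label{phase}
\end{equation}
evaluated along the unperturbed paths. This holds at any velocity and without isotropy.

\subsection{Three special cases}\label{CASES}

\emph{Noise on the light cone.} Null modes do not contribute to (\ref{dm}). Hence gravitational waves of any spectrum leave the WEP intact at this order. For $\xi=0$ so does every noise which obeys the wave equation, such as that of K\'arolyh\'azy \cite{Karolyhazy}.

\emph{Static fluctuations of the spatial metric.} Here $W_{00}=W_{0i}=0$, so the numerator in (\ref{dm}) is of order $v^4$. For a periodic spatial metric and $\xi=0$ we can check this without perturbation theory. The wave equation separates and gives $E^2=m^2+\epsilon(\mathbf p)$, where $\epsilon$ is the lowest Bloch band of the Laplace--Beltrami operator. Thus $m_{\rm g}/m_{\rm i}=\frac12\epsilon''(0)$ for every mass. The averaging prescription of \cite{GL08} would give a species--dependent result for such fluctuations.

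\emph{An oscillating conformal factor.} Let $g_{\mu\nu}=(1+2f(x^0))\eta_{\mu\nu}$, where $f$ has frequency $\omega$, and let $\xi=1/6$. Then $W_{\mu\nu}=fk^2\eta_{\mu\nu}$, and (\ref{dm}) gives
\begin{equation}
2m\,\delta m=\frac{4m^4\langle f^2\rangle}{\omega^2-4E^2},\qquad
\alpha=\frac{16m^4\langle f^2\rangle}{(4m^2-\omega^2)^2}. \label{mathieu}
\end{equation}
The exact mode equation is the Mathieu equation $\ddot\psi+(E^2+2m^2f)\psi=0$. The first expression in (\ref{mathieu}) is the known second--order shift of its squared characteristic frequency. This example shows that a true violation of the WEP can occur.

\section{Decoherence and a sum rule}\label{SUM}

\subsection{Transition rates}

The poles in (\ref{dm}) belong to real transitions, with $p+k$ on the mass shell. If $p+k$ points to the future, then $k$ is spacelike and the particle is scattered. If it points to the past, then $k$ is timelike and a pair is created. We denote by $\Gs$ the scattering rate, and by $\Gp$ the rate at which pair creation from the vacuum populates the mode $p$. Both refer to proper time.

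Scattering destroys a superposition of two positions separated by $\Delta\mathbf x$ at the rate $\int d\Gs(1-\cos\mathbf k\cdot\Delta\mathbf x)$ \cite{HS}. So $\Gs$ is the decoherence rate for well--separated paths.

For a particle of mass $M$ the golden rule gives
\begin{equation}
\Gamma_{\rm sc,\,pair}(M,u)=\frac{\pi}{M}\int_{k^2\gtrless0}dS\,|V|^2\,\delta(k^2+2Mu\cdot k).
\end{equation}
At $t=-s$, equation (\ref{key}) says that $sV=-2W(p,p)$. Hence $|V|^2=M^2|W(u,u)|^2/(u\cdot k)^2$. Exactly one of the modes $\pm k$ can be resonant, and this happens at the mass
\begin{equation}
M_k=\frac{|k^2|}{2|u\cdot k|}.
\end{equation}
For that mode the delta function equals $\delta(M-M_k)M/|k^2|$. Therefore
\begin{equation}
\Gamma_{\rm sc,\,pair}(M,u)=\frac{\pi M^2}{2}\int_{k^2\gtrless0}dS\,\frac{|W(u,u)|^2}{|k^2|\,(u\cdot k)^2}\,\delta(M-M_k). \label{rates}
\end{equation}
We have assumed that the plane $u\cdot k=0$ carries no spectral weight, which is true for almost every $u$.

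\subsection{The sum rule}

The denominator in (\ref{dm}) equals $4k^2(u\cdot k)^2(m^2-M_k^2)$. Inserting $1=\int dM\,\delta(M-M_k)$ and comparing with (\ref{rates}), we arrive at
\begin{equation}
\boxed{\;\delta m(m,u)=\frac{m^3}{\pi}\,{\rm PV}\!\!\int_0^\infty\frac{dM}{M^2}\,\frac{\Gs(M,u)-\Gp(M,u)}{m^2-M^2}\;} \label{sumrule}
\end{equation}
This is a Kramers--Kronig relation in the mass of the particle. With (\ref{alpha}) it yields
\begin{equation}
\eta=\frac1\pi\,\frac{\partial^2}{\partial v^2}\bigg|_{v=0}{\rm PV}\!\!\int_0^\infty dM\,(\Gs-\Gp)\left(\frac1{m_1^2-M^2}-\frac1{m_2^2-M^2}\right).
\end{equation}

For a narrow spectrum the rates may vanish at the masses of all actual particles. This happens in (\ref{mathieu}) for small $\omega$. We show next that broadband noise has no such freedom.

\subsection{Connection to holographic noise}

Consider the spectrum (\ref{broad}), at first without cutoff. We have $W_{\mu\nu}=\lambda^2W_{a\,\mu\nu}$, and the component $a$ is resonant at $\lambda_a=2m|u\cdot n_a|/|n_a^2|$. By (\ref{rates}) it contributes the rate
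\begin{equation}
d\Gamma_a=\frac{\pi m}{2}\,\frac{|W_a(u,u)|^2}{|n_a^2|\,(u\cdot n_a)^2}\,\rho_a(\lambda_a)\,d\Omega(a). \label{dGamma}
\end{equation}
We assume that the total rate is finite. Substituting $\lambda=\lambda_ax$ in (\ref{dm}) gives
\begin{equation}
\delta m=\frac1\pi\int d\Gamma_a\,{\rm sgn}(n_a^2)\,I_a,\qquad
I_a={\rm PV}\!\!\int_0^\infty\frac{dx}{x}\,\frac{r(x)}{1-x^2}, \label{rays}
\end{equation}
where $r(x)=\rho_a(\lambda_ax)/\rho_a(\lambda_a)$. We map $x>1$ to $1/x$, which removes the principal value:
\begin{equation}
I_a=\int_0^1\frac{dx}{x}\,\frac{r(x)-x^2r(1/x)}{1-x^2}. \label{fold}
\end{equation}
For $x<1$ the condition in (\ref{broad}) implies $x^{2\beta_2}\le r(x)\le x^{2\beta_1}$ and $x^{-2\beta_1}\le r(1/x)\le x^{-2\beta_2}$. Hence
\begin{equation}
x^{2\beta_2}-x^{2-2\beta_2}\le r(x)-x^2r(1/x)\le x^{2\beta_1}-x^{2-2\beta_1}.
\end{equation}
Together with Euler's integral
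\begin{equation}
\int_0^1\frac{x^{2\beta-1}-x^{1-2\beta}}{1-x^2}\,dx=\frac\pi2\cot\pi\beta
\end{equation}
this shows that $\cot\pi\beta_2\le2I_a/\pi\le\cot\pi\beta_1$.

With the cutoff, and $z=\lambda_a/\Lambda$, the numerator in (\ref{fold}) becomes
\begin{equation}
\chi(z/x)\left[r(x)-x^2r(1/x)\right]+r(x)\left[\chi(zx)-\chi(z/x)\right].
\end{equation}
The last bracket is at most $\min(1,{\rm const}\cdot|\ln x|)$, uniformly in $z$. The integrand thus has an integrable majorant independent of $a$ and $\Lambda$. By dominated convergence, (\ref{rays}) is the limit of (\ref{dm}) for $\Lambda\to\infty$.

We conclude that broadband noise obeys
\begin{equation}
\boxed{\;|\delta m|\le\frac C2\,(\Gs+\Gp),\qquad C=\max_{i=1,2}|\cot\pi\beta_i|\;} \label{bound}
\end{equation}
where the rates are now those of the particle itself. For a pure power law we have the identity
\begin{equation}
\boxed{\;\delta m=\tfrac12\cot(\pi\beta)\,(\Gs-\Gp)\;} \label{cot}
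\end{equation}
The constant in (\ref{bound}) is therefore optimal. The amplitude, polarization and phase velocities of the noise have dropped out. The trigonometric factor is familiar from sound waves with power--law attenuation \cite{Szabo}.

For random--walk noise with finite rates, (\ref{cot}) gives $\delta m=0$. Such noise cannot be excluded by a test of the WEP, in contrast to the suggestion of \cite{GL08,GL09}. For holographic noise it gives $\delta m=(\Gp-\Gs)/(2\sqrt3)$. By (\ref{phase}), an anomalous phase of one radian then requires $\int(\Gs+\Gp)\,d\tau\ge2\sqrt3$, summed over the two arms.

As an example, give the conformal factor of section \ref{CASES} the variance $(l_{\rm P}\omega)^{2\beta}$ per logarithmic frequency interval. Integrating the first expression in (\ref{mathieu}) and differentiating with respect to $E^2$ gives
\begin{equation}
\alpha=\frac\pi2\,(1-\beta)\cot(\pi\beta)\,(2ml_{\rm P})^{2\beta}.
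\end{equation}
For Cesium and $\beta=2/3$ this is about $-2\times10^{-23}$. Most of the difference from the value $10^{-12}$ of \cite{GL09} comes from the exponent $2\beta$ of the variance.

\subsection{Particles with spin $\frac12$}

The sum rule extends to the spin--averaged shift of a Dirac particle. We use the symmetric tetrad and absorb $g^{1/4}$ into the spinor. The free operator is $i\gamma\cdot p+m$, and the first--order vertex is $-\frac i4\gamma\cdot a$ with $a_\mu=e_{\mu\nu}(2p+k)^\nu$. A perturbation $X$ adds $\frac12{\rm tr}[(-i\gamma\cdot p+m)X]$ to $p^2+m^2$. For $X=\langle V_2\rangle$ this is a quadratic form in $p$, because the axial part of the spin connection has zero trace. In the remaining term $|V|^2$ is replaced by
\begin{equation}
N=\tfrac18\left[2\,\re(p\cdot a)^*\,(p+k)\cdot a-(p\cdot k)\,a^*\!\cdot a\right]=N_1+N_2+N_3+N_4 ,
\end{equation}
where $N_j$ has degree $j$ in $p$ and degree $4-j$ in $k$. With $q_2=sN_2-tN_1$ and $q_4=sN_4-tN_3$ we get
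\begin{equation}
J=\frac{q_2+q_4}{t^2-s^2}=-\frac{q_2}{s^2}+\frac{q_4+q_2t^2/s^2}{t^2-s^2}.
\end{equation}
The first term is quadratic in $p$ and belongs to $K$. The numerator of the second has degree four in $p$ and degree two in $k$, exactly like $4|W(p,p)|^2/s$ in (\ref{Joff}). At $t=-s$ it equals $sN$.

At a scattering pole, $N$ is the spin--averaged squared amplitude. At a pair pole it is minus this quantity, since $-i\gamma\cdot(p+k)+m$ is then minus the antiparticle spin sum. For null modes $J=-(N_3+N_1)/t$. Here $N_3/t$ belongs to $K$, and $N_1/t$ is independent of $p$ if $R=-e(k,k)$ vanishes.

Hence, if $R=0$ for null modes, (\ref{sumrule}) and (\ref{cot}) hold with $\Gs+\Gp$ in place of $\Gs-\Gp$, and (\ref{bound}) is unchanged. The function $K$ may differ from that of a scalar.

\section{Heating and spreading of wavepackets}\label{HEAT}

We return to scalar particles and bound the rates by observable quantities. In the rest frame of the particle each scattering event transfers the energy $\Delta E=k^2/2m$. The heating rate is $P=\int\Delta E\,d\Gs$. For nonrelativistic recoils the velocity variance initially grows at the rate $2P/m$. After a time $\tau$ this adds $2P\tau^3/3m$ to the mean squared displacement, so $P$ is also the coefficient of the cubic law of \cite{Spread,GL09}.

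A mode with phase speed $w$ in the rest frame transfers $\Delta E=2mw^2/(1-w^2)$. If all these speeds exceed $w_0$, then
\begin{equation}
\Gs\le\frac{P}{2mw_0^2} \label{fast}
\end{equation}
for any spectrum. In general, however, there are soft events which transfer almost no energy. We show that for isotropic noise they cannot dominate.

We need an elementary inequality. If $Q\ge0$ is a polynomial of degree at most four on an interval of length $\ell$, then
\begin{equation}
Q(x)\le\frac9\ell\int Q . \label{radau}
\end{equation}
Indeed, the three--point Radau quadrature is exact for $Q$, has positive weights, and gives its endpoint one ninth of the length of the interval. Applying it on both sides of $x$ and adding gives (\ref{radau}).

\subsection{Isotropic noise}

Let the components in (\ref{broad}) be distributed isotropically in a frame in which the particle has speed $v>0$ and Lorentz factor $\gamma$. It suffices to treat one spacelike component $n=(w,\hat{\mathbf n})$, $|w|<1$, together with all its rotations, and then to sum.

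Let $x$ be the cosine of the angle between $\hat{\mathbf n}$ and the velocity, and put $x_0=w/v$ and $y=|x-x_0|$. Then $|u\cdot n|=\gamma vy$, and
\begin{equation}
\lambda_a=\kappa y,\qquad\kappa=\frac{2m\gamma v}{1-w^2},\qquad
\Delta E=\frac{2m\gamma^2v^2y^2}{1-w^2}\ge2mv^2y^2 .
\end{equation}
The amplitude $W_a(u,u)$ is a polynomial of degree at most two in the direction of the velocity. The azimuthal average of its squared modulus is therefore a nonnegative polynomial in $x$ of degree at most four. We normalize it to a polynomial $Q$ with $\int_{-1}^1Q\,dx=1$, so that $Q\le9/2$ by (\ref{radau}). With a constant $c_0>0$, equation (\ref{dGamma}) gives
\begin{equation}
\Gs=\pi c_0\int_{-1}^1Q\,\frac{\rho(\kappa y)}{y^2}\,dx,\qquad
P\ge2\pi c_0mv^2\int_{-1}^1Q\,\rho(\kappa y)\,dx .
\end{equation}

The function $\rho(\kappa y)$ increases with $y$, while $\rho(\kappa y)/y^2$ decreases. Among all probability densities on the line bounded by $9/2$, the one which fills $y<1/9$ minimizes the mean of the first function and maximizes the mean of the second. On this interval $(9y)^{2\beta_2}\le\rho(\kappa y)/\rho(\kappa/9)\le(9y)^{2\beta_1}$. Thus
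\begin{equation}
\int Q\,\rho\,dx\ge\frac{\rho(\kappa/9)}{2\beta_2+1},\qquad
\int Q\,\frac{\rho}{y^2}\,dx\le\frac{81\,\rho(\kappa/9)}{2\beta_1-1}, \label{bathtub}
\end{equation}
where the second inequality requires $\beta_1>1/2$. In that case
\begin{equation}
\Gs\le\frac{81}{2}\,\frac{2\beta_2+1}{2\beta_1-1}\,\frac{P}{mv^2}. \label{heat}
\end{equation}

\subsection{The random--walk scenario}

For $\beta=1/2$ and $|x_0|<1$ the soft events make $\Gs$ diverge logarithmically, unless $Q(x_0)=0$. Then (\ref{cot}) does not apply, and we evaluate (\ref{dm}) directly, doing the angular integral first. We set $\rho=\lambda$, extend $Q$ by zero, and write $HQ(z)=\PV dx\,Q(x)/(x-z)$. Partial fractions give
\begin{align}
\delta m&=c_0\kappa^2\int_0^\infty d\lambda\;\PV\frac{Q(x)\,dx}{\kappa^2(x-x_0)^2-\lambda^2}\nonumber\\
&=\frac{c_0\kappa}{2}\int_0^\infty\frac{dz}{z}\left[HQ(x_0+z)-HQ(x_0-z)\right]=-\frac{\pi^2}{2}\,c_0\kappa\,Q(x_0)
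\end{align}
for $x_0\ne\pm1$. The last step is the inversion formula $H^2=-\pi^2$. The function $HQ$ has only logarithmic singularities at $\pm1$ and decays at infinity. The $z$--integral therefore converges absolutely, with a bound independent of $x_0$, and the cutoff can again be removed.

Now $Q(x_0)\le9/2$, and the first inequality in (\ref{bathtub}) gives $P\ge\pi c_0\kappa mv^2/9$. Hence $|\delta m|\le(81\pi/4)P/(mv^2)$. Timelike components contribute nothing at $\beta=1/2$, by (\ref{cot}). Combining this with (\ref{bound}) and (\ref{heat}), we have for isotropic noise
\begin{equation}
\boxed{\;|\delta m|\le64\,\frac{P}{mv^2}\quad(\beta=\tfrac12),\qquad
|\delta m|\le82\,\frac{P}{mv^2}+\frac{\Gp}{2\sqrt3}\quad(\beta=\tfrac23)\;} \label{final}
\end{equation}

\subsection{Pair creation}

The number of pairs created per unit volume and time is the Lorentz scalar $\dot n=\int d^3p\,\Gp/[(2\pi)^3\gamma]$. We go to the rest frame of the particle considered and restrict this integral to the cube $|v_i|\le1/4$. There $d^3p=m^3\gamma^5d^3v$, and $|W_a(u,u)|^2=\gamma^4Q(\mathbf v)$ with a nonnegative polynomial $Q$ of degree at most four.

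For timelike $n_a$, the quantity $|u\cdot n_a|$ is at most $\frac32\gamma$ times its value at rest. By (\ref{broad}), the factor $\rho_a(\lambda_a)/(u\cdot n_a)^2$ in (\ref{dGamma}) is then at least $4/(9\gamma^2)$ times its value at rest. Applying (\ref{radau}) in each coordinate gives $Q(0)\le18^3\int Q\,d^3v$. Since $\gamma\ge1$, we obtain for any broadband noise
\begin{equation}
\Gp\le\frac94\,(36\pi)^3\,\frac{\dot n}{m^3}<4\times10^6\,\frac{\dot n}{m^3}. \label{pair}
\end{equation}

\section{Experimental consequences}\label{EXP}

The following numbers are order--of--magnitude estimates. As in \cite{GL09} we treat atoms as free scalar particles, and we do so also for the iron inside the Earth. We take the heating rate at the velocity of the laboratory to be comparable to its annual mean. Energy production has been used before to constrain metric noise \cite{DL} and collapse models \cite{Adler}.

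The heat flow of the Earth is 47 TW \cite{Davies}, and about a third of its mass is iron. This gives $P/m\lesssim2.5\times10^{-11}$ W/kg for iron. By (\ref{dGamma}), $P/m$ scales as $m^{1+2\beta}$. For atoms up to Cesium and $\beta\le2/3$ we thus have $P/m\lesssim2\times10^{-10}$ W/kg. The same heat flow limits the creation and annihilation of atomic pairs to $\dot n\lesssim10\;{\rm m^{-3}s^{-1}}$. For Rubidium or Cesium, (\ref{pair}) then gives $\Gp\lesssim10^{-44}\,{\rm s}^{-1}$, which is negligible.

In any fixed inertial frame the speed of the Earth is at least about 30 km/s during half of the year. At this speed (\ref{final}) yields
\begin{equation}
|\delta m|\,c^2/\hbar\lesssim2\times10^{-17}\,{\rm s}^{-1}.
\end{equation}
A Mach--Zehnder interferometer with pulse separation $T$ and effective wave number $k_{\rm eff}$ measures the phase $k_{\rm eff}\,g_{\rm E}T^2$, where $g_{\rm E}$ is the gravitational acceleration. By (\ref{phase}), each species acquires an anomalous phase of at most $4T\max|\delta m|$. For $k_{\rm eff}=1.6\times10^7\,{\rm m}^{-1}$ and $T=1$ s the measured E\"otv\"os factor obeys
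\begin{equation}
|\eta|\le\frac{8\max|\delta m|}{k_{\rm eff}\,g_{\rm E}T}\lesssim10^{-24}.
\end{equation}
This applies to isotropic holographic and random--walk noise of any amplitude. It is twelve orders of magnitude below both the holographic estimate of \cite{GL09} and the accuracy of \cite{Asenbaum}. If the noise is isotropic in the frame of the microwave background, then $v\approx370$ km/s and the limit becomes $10^{-26}$.

These limits allow an arbitrary dependence of $\delta m$ on velocity. If the anomaly is independent of velocity, as in \cite{GL09}, then $\delta m={\rm const}+\frac12\alpha mv^2$. Comparing two speeds gives $|\alpha|\le4\max|\delta m|/(m|v_2^2-v_1^2|)$. With the annual range of 340 to 400 km/s in the frame of the microwave background, this is $|\alpha|\lesssim10^{-38}$.

\section{Concluding remarks}

We have derived the mass--dependent violation of the WEP by stationary metric noise in gauge--invariant form, and expressed it through the scattering and pair creation caused by the same noise. For broadband noise the relation becomes the sharp inequality (\ref{bound}). Modes on the light cone produce no anomalous mass. For isotropic holographic or random--walk noise, the other modes would heat matter noticeably long before they could affect a free--fall experiment.

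The results hold to second order in the noise and neglect the internal structure of atoms. The heating bounds do not cover slow modes if the noise is anisotropic or has $\beta<1/2$. For noise without slow modes, (\ref{fast}) applies in these cases too. The marginal scenario $\beta=1$, in which (\ref{dm}) depends logarithmically on the cutoff, lies outside (\ref{bound}).

Within these assumptions our formulas also show where a violation without heating remains possible. It can come from narrow spectra as in (\ref{mathieu}), from a difference in spin or curvature coupling between the test particles, or from null modes with nonzero scalar curvature as in (\ref{Jon}). Searches for metric noise by tests of the WEP should concentrate on these cases.

\begin{thebibliography}{99}
\bibitem{Camacho} A. Camacho, Decoherence and bare mass induced by nonconformal metric fluctuations, arXiv:gr-qc/0209004.
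\bibitem{GL08} E. G\"okl\"u and C. L\"ammerzahl, Metric fluctuations and the Weak Equivalence Principle, arXiv:0801.4553.
\bibitem{GL09} E. G\"okl\"u and C. L\"ammerzahl, Fluctuations of spacetime and holographic noise in atomic interferometry, arXiv:0908.3797.
\bibitem{Asenbaum} P. Asenbaum, C. Overstreet, M. Kim, J. Curti and M. A. Kasevich, Atom-interferometric test of the equivalence principle at the $10^{-12}$ level, arXiv:2005.11624.
\bibitem{Spread} E. G\"okl\"u, C. L\"ammerzahl, A. Camacho and A. Macias, Space--time fluctuations and the spreading of wavepackets, arXiv:0908.0034.
\bibitem{BGL} H.-P. Breuer, E. G\"okl\"u and C. L\"ammerzahl, Metric fluctuations and decoherence, arXiv:0812.0420.
\bibitem{Asprea} L. Asprea, A. Bassi, H. Ulbricht and G. Gasbarri, arXiv:1912.12732.
\bibitem{AH} C. Anastopoulos and B. L. Hu, A master equation for gravitational decoherence, arXiv:1305.5231.
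\bibitem{Carney} D. Carney, M. Karydas and A. Sivaramakrishnan, Response of interferometers to the vacuum of quantum gravity, arXiv:2409.03894.
\bibitem{Freidel} L. Freidel and R. Oberfrank, Geometric noise spectrum in interferometers, arXiv:2601.17849.
\bibitem{APV} D. Arteaga, R. Parentani and E. Verdaguer, Propagation in a thermal graviton background, arXiv:gr-qc/0311065.
\bibitem{Parentani} R. Parentani, PoS QG-PH, 031 (2007), arXiv:0709.3943.
\bibitem{LM} S. Liberati and L. Maccione, Astrophysical constraints on Planck scale dissipative phenomena, arXiv:1309.7296.
\bibitem{Ng} Y. J. Ng, Mod. Phys. Lett. A {\bf 18}, 1073 (2003).
\bibitem{Keller} J. B. Keller, Proc. Symp. Appl. Math. {\bf 16}, 145 (1964).
\bibitem{Collins} J. Collins, A. Perez, D. Sudarsky, L. Urrutia and H. Vucetich, Phys. Rev. Lett. {\bf 93}, 191301 (2004).
\bibitem{Haugan} M. P. Haugan, Ann. Phys. (N.Y.) {\bf 118}, 156 (1979).
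\bibitem{Storey} P. Storey and C. Cohen-Tannoudji, J. Phys. II France {\bf 4}, 1999 (1994).
\bibitem{Karolyhazy} F. K\'arolyh\'azy, Nuovo Cimento A {\bf 42}, 390 (1966).
\bibitem{HS} K. Hornberger and J. E. Sipe, Phys. Rev. A {\bf 68}, 012105 (2003).
\bibitem{Szabo} T. L. Szabo, J. Acoust. Soc. Am. {\bf 97}, 14 (1995).
\bibitem{DL} L. Di\'osi and B. Luk\'acs, Phys. Lett. A {\bf 181}, 366 (1993).
\bibitem{Adler} S. L. Adler, J. Phys. A {\bf 40}, 2935 (2007).
\bibitem{Davies} J. H. Davies and D. R. Davies, Solid Earth {\bf 1}, 5 (2010).
\end{thebibliography}

\end{document}
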